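# Optimal atlases for the Painlevé equations, and a converse to Takano's uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba glues the space of initial conditions of the third Painlevé equation of type $D_6$ from four affine planes, with a polynomial Hamiltonian on each. We show that two planes suffice, for this equation and for Painlevé II, IV, V and VI, for all parameter values. Type $D_7$ needs exactly three. We also prove a converse, for any number of charts. A rational system in two unknowns that is regular on some smooth surface without nonconstant regular functions is either linearizable or a Painlevé system. Neither the Painlevé property nor a Hamiltonian structure is assumed.

## 1. Introduction

Write the Painlevé system of type $J$ as $q'=\partial H_J/\partial p$, $p'=-\partial H_J/\partial q$, with parameters $\alpha$. The time $t$ ranges over $B_J$, which is $\mathbb C$, $\mathbb C^*$ or $\mathbb C\setminus\{0,1\}$. Let $E_J(\alpha)\to B_J$ be Okamoto's family of spaces of initial conditions [Ok, Sa], with fibres $X_J(t,\alpha)$. A *plane* in a surface is a Zariski open subset isomorphic to $\mathbb A^2$.

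### Known results

Shioda, Matano, Matumiya and Takano [ShT, MMT, Ma] covered the spaces of types II–VI by planes carrying polynomial Hamiltonians. Chiba [C1, C2] obtained such atlases, including one of type $D_7$, by weighted blow-ups. His Theorem 3.2 in [C1] gives four charts for III($D_6$). In general he uses one chart more than the number of families of Laurent solutions. Types I and III($D_8$) admit no cover by planes; see [SaT, §2]. For type I there is an orbifold atlas [C2, IO]. I know of no smaller atlases in the literature than those in the first row below.

| $J$ | II | III($D_6$) | IV | V | VI | III($D_7$) |
|---|---|---|---|---|---|---|
| known atlas | 3 | 4 | 4 | 5 | 6 | 3 |
| exact minimum (Theorem 1) | **2** | **2** | **2** | **2** | **2** | **3** |

Takano's uniqueness theorem says that the Painlevé system is the only regular algebraic Hamiltonian system on its space [ShT, MMT, Ma, C2, IO]. Sakai [Sa] and Saito–Takebe–Terajima [STT] recover the equations from rational surfaces with an anticanonical divisor of canonical type. All these characterizations assume that the surface is of this special kind. The classification of Painlevé and Gambier instead assumes the Painlevé property.

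### New results

**Theorem 1.**

1. *Let $J$ be* II, III($D_6$), IV, V *or* VI*, and let $\alpha$ be arbitrary. For $J=\mathrm{VI}$, replace $B_J$ by its unramified double cover with coordinate $\sqrt t$. Then $E_J(\alpha)$ is the union of two Zariski open sets isomorphic over $B_J$ to $\mathbb A^2\times B_J$. The gluing is symplectic, and the system has a polynomial Hamiltonian in both charts. No fibre is a single plane.*
2. *No fibre of type* III($D_7$) *is a union of two planes.*

For II and III($D_6$), one formula gives the atlas for all parameters. For IV, V and VI, the formula applies off finitely many hyperplanes of parameters. On those hyperplanes we compose it with a Bäcklund transformation.

For the converse, let $k\supset\mathbb C$ be an algebraically closed subfield of the field of convergent Puiseux series in $t$, stable under $d/dt$. Examples are the algebraic closure of $\mathbb C(t)$ and the whole Puiseux field. A system
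$$x'=F(x,y),\qquad y'=G(x,y),\qquad F,G\in k(x,y), \tag{1}$$
is the same as a derivation $\partial$ of $k(x,y)$ extending $d/dt$. A *model* is a smooth quasi-projective surface $X$ over $k$ with function field $k(x,y)$. We call $\partial$ *regular* on $X$ if $\partial\mathcal O_X\subset\mathcal O_X$.

**Theorem 2.** *The system (1) is regular on some model $X$ with $\mathcal O(X)=k$ if and only if one of the following holds.*

* **(a)** *It is regular on a projective model. In this case it is linearizable: $x,y$ are rational functions over $k$ of ratios of components of solutions of a linear system over $k$.*
* **(b)** *There are generators $q,p$ of $k(x,y)$ over $k$, one of the eight types $J$, constant parameters $\alpha$ and a nonconstant $\tau\in k$ such that*
$$q'=\tau'\,\frac{\partial H_J}{\partial p}(q,p,\tau),\qquad p'=-\tau'\,\frac{\partial H_J}{\partial q}(q,p,\tau). \tag{2}$$

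In both cases the general solution is meromorphic away from fixed singularities. This gives a sufficient form of the Painlevé test.

Call a *principal Laurent solution* of (1) a field embedding $\varphi:k(x,y)\to L((T))$, where $L\supset k$ is a field, such that:

* $\varphi\circ\partial=\frac{d}{dT}\circ\varphi$;
* $\varphi(c)=\sum_j c^{(j)}T^j/j!$ for $c\in k$;
* the image is not contained in $k((T))$.

Here $T$ stands for $t-t_0$. The last condition says that the series contains a free constant besides $t_0$.

**Corollary 3.** *Let $F,G\in k[x,y]$. Suppose there are finitely many principal Laurent solutions such that every polynomial in $k[x,y]\setminus k$ has a pole on at least one of them. Then (a) or (b) holds.*

The construction in Theorem 1 builds on the description, due to Arinkin and Lysenko [AL], of the Painlevé VI surface as an affine bundle over a line with doubled points. The use of polar parts of logarithmic vector fields in §5 follows the viewpoint of [STT].

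## 2. Quoted facts about the Painlevé surfaces

Put $\omega_J=dp\wedge dq$.

**(F1)** [Ok, Sa]; see also [STT, KNY]. The Painlevé vector field is regular on $E_J(\alpha)$. We have $X_J(t,\alpha)=S\setminus Z$, where $S$ is a smooth projective rational surface of Picard number 10, $\operatorname{div}\omega_J=-\Delta$ and $Z=\operatorname{supp}\Delta$. The divisor $\Delta$ is a Kodaira configuration of $(-2)$-curves. Its type is $\tilde E_8,\tilde E_7,\tilde E_6,\tilde D_5,\tilde D_4$ for I, II, IV, V, VI respectively, and $\tilde D_n$ for III($D_n$).

Conversely, every smooth projective rational surface with an anticanonical divisor $\Delta$ of one of these types and $h^0(\Delta)=1$ is isomorphic to one of these pairs $(S,\Delta)$. The families are defined over $\mathbb Q$.

**(F2)** [Sa, §5]. The surfaces $X_J(t,\alpha)$ form a topologically locally trivial family. The periods of $\omega_J$ over locally constant 2-cycles are independent of $t$. They span the space of affine-linear functions of $\alpha$, constants included. Up to normalization, they are the combinations of Sakai's root variables.

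**(F3)** [STT, Proposition 2.1]. On $X_J(t,\alpha)$, every regular function is constant and every regular vector field is zero.

**(F4)** [NTY]. For IV, V and VI, the Bäcklund transformation of each element $w$ of the affine Weyl group extends to an isomorphism $E_J(\alpha)\to E_J(w\alpha)$ over $B_J$. It preserves $\omega_J$ and the vector field.

## 3. Two charts suffice

We use the following Hamiltonians. Our $(q,p,t)$ is Chiba's $(y,x,z)$.
$$\begin{aligned}
H_{\rm II}&=\tfrac12p^2-(q^2+\tfrac t2)p-\alpha_1q,\\
tH_{{\rm III}(D_6)}&=p^2q^2-pq^2+tp+(\alpha+\beta)pq-\alpha q,\\
H_{\rm IV}&=pq(p-q-t)-\alpha_1p-\alpha_2q,\\
tH_{\rm V}&=q(q-1)p(p+t)-(\alpha_1+\alpha_3)qp+\alpha_1p+\alpha_2tq,\\
t(t-1)H_{\rm VI}&=q(q-1)(q-t)\Big(p^2-\Big(\frac{\alpha_4}{q}+\frac{\alpha_3}{q-1}+\frac{\alpha_0-1}{q-t}\Big)p\Big)+\alpha_2(\alpha_1+\alpha_2)(q-t).
\end{aligned}$$
Here $\sum\alpha_i=1$ for II, IV and V, and $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$ for VI. Put $\gamma=1-\alpha-\beta$.

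### 3.1. The known atlases, restated

The table lists a finite set $\Sigma\subset\mathbb P^1$ and a pair $(f_a^+,f_a^-)$ for each $a\in\Sigma$.

| $J$ | finite points $a$ | $a=\infty$ |
|---|---|---|
| II | none | $(-\alpha_1/q,\ 2q^2+t-\alpha_0/q)$ |
| III($D_6$) | $0$: $(0,\ \gamma/q-t/q^2)$ | $(-\alpha/q,\ 1-\beta/q)$ |
| IV | $0$: $(0,\ \alpha_1/q)$ | $(-\alpha_2/q,\ q+t-\alpha_0/q)$ |
| V | $0$: $(0,\ \alpha_1/q)$; $1$: $(0,\ \alpha_3/(q-1))$ | $(-\alpha_2/q,\ -t-\alpha_0/q)$ |
| VI | $0$: $(0,\ \alpha_4/q)$; $1$: $(0,\ \alpha_3/(q-1))$; $t$: $(0,\ \alpha_0/(q-t))$ | $(-\alpha_2/q,\ -(\alpha_1+\alpha_2)/q)$ |

Put $s=q-a$ for finite $a$ and $s=1/q$ for $a=\infty$. Taking differentials at fixed $t$, define $r^\pm$ by
$$p\,dq=f_a^\pm\,dq+r^\pm ds .$$

Assume for now that
$$f_a^+\ne f_a^-\quad\text{for every }a\in\Sigma. \tag{3}$$
The atlases of [ShT, MMT, C1] then give the following description.

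* The function $q$ is a morphism $E_J\to\mathbb P^1$. Over the complement of $\Sigma$, the space $E_J$ coincides with the original $(q,p,t)$-chart.
* The preimage of $a\in\Sigma$ is a disjoint union of two divisors $L_a^+$ and $L_a^-$.
* Near $L_a^\pm$, the functions $(s,r^\pm,t)$ are étale coordinates and $L_a^\pm=\{s=0\}$. The map $(r^\pm,t):L_a^\pm\to\mathbb A^1\times B_J$ is an isomorphism.

Indeed, for finite $a$ the divisor $L_a^+$ is $\{q=a\}$ in the original chart. Each further chart adds one divisor. Such a chart is either $(s,r^\pm)$, up to rescaling, or a chart $(u,w)$ with
$$s=w(\theta-wu),\qquad r^+=1/w,\qquad\text{where } (f_a^--f_a^+)\,dq=\theta\,ds/s .$$
In the second case $r^-=r^+-\theta/s=-u/(\theta-wu)$. Since $\theta\ne0$ by (3), the assertions hold along $L_a^-=\{w=0\}$.

### 3.2. Proof of Theorem 1(1)

Condition (3) always holds for II and III($D_6$). For the other types it fails only on finitely many hyperplanes. The orbit of any parameter under the translations in the affine Weyl group is Zariski dense. By (F4) we may therefore assume (3).

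Choose
$$b_\pm=\pm1\ \ (\text{II, III}(D_6)\text{, IV}),\qquad b_\pm=\pm2\ \ (\text{V}),\qquad b_\pm=\pm\sqrt t\ \ (\text{VI}).$$
For every $t\in B_J$, these two points are distinct and lie outside $\Sigma$. Define
$$U_\pm=E_J\setminus\Big(\{q=b_\pm\}\cup\bigcup_{a\in\Sigma}L_a^\mp\Big).$$
The two removed sets are closed and disjoint, so $E_J=U_+\cup U_-$.

Fix a sign and drop it from the notation. Put
$$\phi=\sum_{a\in\Sigma\setminus\{\infty\}}f_a+(\text{polynomial part of }f_\infty)+\frac{c}{q-b}.$$
Choose the constant $c$ so that $\phi-f_\infty=O(q^{-2})$ at infinity. Then $(f_a-\phi)\,dq$ is regular at $a$ for every $a\in\Sigma$. Define
$$Q=\frac1{q-b},\qquad P=-(q-b)^2(p-\phi),\qquad\text{so that}\qquad p\,dq=\phi\,dq+P\,dQ. \tag{4}$$

We claim that $(Q,P,t):U\to\mathbb A^2\times B_J$ is an isomorphism. The function $Q$ identifies $\mathbb P^1\setminus\{b\}$ with $\mathbb A^1$. Over the complement of $\Sigma\cup\{b\}$, the map $p\mapsto P$ is an invertible affine map, so the claim holds there.

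Near $L_a$, write $(f_a-\phi)\,dq=g(s,t)\,ds$ with $g$ regular. Then
$$P=(r+g)\,\frac{ds}{dQ},$$
and $ds/dQ$ is a unit. Hence the map is regular and étale along $L_a$, and it sends $L_a$ bijectively onto $\{Q=Q(a)\}$. It is thus a bijective étale morphism of complex varieties, and so an isomorphism.

By (4), $dP\wedge dQ=dp\wedge dq$. The Painlevé vector field is regular on $U$, so it has the form $\partial_t+A\partial_Q+B\partial_P$ with $A,B\in\mathcal O(B_J)[Q,P]$. It preserves the fibrewise symplectic form, so $A_Q+B_P=0$. Integration gives a Hamiltonian in $\mathcal O(B_J)[Q,P]$.

Finally, no fibre is a plane, by (F3). ∎

**The atlas for III($D_6$).** Put $W_+=P_+Q_++\alpha$ and $W_-=P_-Q_-+1-\alpha$. The four charts of [C1, Theorem 3.2] are replaced by the two charts
$$q=1+\frac1{Q_+}=-1+\frac1{Q_-},\qquad p=-Q_+W_+=1+\frac\gamma q-\frac t{q^2}-Q_-W_- .$$
Up to functions of $t$, the Hamiltonians are $H_+=H$ and $H_-=H+1/q$. Substitution gives
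$$tH_\pm=(Q_\pm\pm1)^2W_\pm^2+(Q_\pm\pm1)(\gamma W_\pm+P_\pm)\mp t\,Q_\pm W_\pm .$$

## 4. Type $D_7$ needs three charts

A cover by three planes is given in [C1, §4]. Suppose that a fibre $X=S\setminus Z$ of type $D_7$ is the union of two planes $U_1,U_2$.

**Step 1: the complements of the planes.** Since $U_i$ is affine, $C_i=X\setminus U_i$ has pure dimension one. Since $\mathbb A^2$ has trivial Picard group and only constant units, the components of $C_i$ form a basis of $\operatorname{Pic}X$. The eight components of $Z$ are independent in $\operatorname{Pic}S$ by (F3). Hence $C_i$ has two components. Also $C_1\subset U_2$ and $C_2\subset U_1$, so both curves are affine.

Use rational cohomology. As $Z$ is connected and $H^1(S)=0$, we have $H^1_c(X)=H^1(S,Z)=0$. The exact sequence
$$H^1_c(X)\to H^1_c(C_i)\to H^2_c(U_i)=0$$
gives $H^1_c(C_i)=0$. Let $\nu:\tilde C_i\to C_i$ be the normalization. Since $H^0_c(\tilde C_i)=0$, we have an exact sequence
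$$0\to H^0(\nu_*\mathbb Q/\mathbb Q)\to H^1_c(C_i)\to H^1_c(\tilde C_i)\to0 .$$
So $\nu$ is bijective and $\tilde C_i=\mathbb A^1\sqcup\mathbb A^1$.

By the theorems of Abhyankar–Moh–Suzuki and Lin–Zaidenberg [LZ], an irreducible plane curve homeomorphic to $\mathbb C$ has, in suitable polynomial coordinates, the equation $x=0$ or $x^m-y^n=0$ with coprime $m,n\ge2$. Apply this to one component of $C_2\subset U_1$. Its equation is a unit on the other component, hence equals a constant $c\ne0$ there. The curve $x^m-y^n=c$ is irreducible of positive genus, so the second form is impossible.

Thus $C_2=\{x(x-1)=0\}$ in suitable coordinates $(x,y)$ on $U_1$. Likewise $C_1=\{\tilde x(\tilde x-1)=0\}$ in suitable coordinates $(\tilde x,\tilde y)$ on $U_2$.

**Step 2: a sphere of square $-2$.** Every morphism $\mathbb A^1\to\mathbb A^1\setminus\{0,1\}$ is constant. So $x$ and $\tilde x$ have the same fibres on $U_1\cap U_2$, and $\tilde x=\mu(x)$ for a Möbius transformation $\mu$ permuting $0,1,\infty$. Hence $x$ extends to a morphism $X\to\mathbb P^1$.

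By (F3), $x$ takes the value $\infty$. Its fibre $L$ over $\infty$ is one of the two lines of $C_1$. The open set $V=U_1\cup L$ is an $\mathbb A^1$-bundle over $\mathbb P^1$. It is trivialized by $U_1$ over $\mathbb A^1$ and by $U_2$ over $\mathbb P^1\setminus\{0,1\}$.

The fibres are contractible, so there is a $C^\infty$ section $\sigma$. Its normal bundle is the restriction of $T_{V/\mathbb P^1}$. Since $\omega_J$ trivializes $K_V$, this bundle has degree $-\deg T_{\mathbb P^1}=-2$. So $[\sigma]\in H_2(S,\mathbb Z)$ has square $-2$, and it is orthogonal to every component of $Z$.

**Step 3: a lattice contradiction.** The class $\Delta=-K_S$ is isotropic. It is primitive because it has degree one on a $(-1)$-curve. Hence $\Delta^\perp/\mathbb Z\Delta$ is a unimodular lattice of rank 8.

Seven components of $Z$ span a lattice of type $D_7$, of discriminant 4. Together with $[\sigma]$ they span a sublattice of rank 8 and discriminant 8. But the discriminant of a finite-index sublattice of a unimodular lattice is the square of the index. This contradiction proves Theorem 1(2). ∎

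## 5. Proof of Theorem 2

In case (a), take $X$ projective. In case (b), take $X=X_J(\tau,\alpha)$ and use (F1) and (F3). It remains to prove the converse and the linearizability asserted in (a).

The field $k$ is abstractly isomorphic to $\mathbb C$, so theorems on complex varieties apply to varieties over $k$. Differential forms are taken relative to $k$. The derivation $\partial$ acts on them by the Lie derivative
$$\mathcal L_\partial(f\,dg)=\partial f\,dg+f\,d(\partial g).$$
Derivations extend uniquely along étale maps, so regularity also makes sense on algebraic spaces.

### 5.1. Two lemmas

**Lemma 4.** *Let $Y$ be a normal surface, possibly an algebraic space.*

1. *If $\partial$ is regular outside a finite set, then it is regular.*
2. *There is a resolution $\tilde Y\to Y$, an isomorphism over the smooth locus, such that $\partial$ is regular over every open subset of $Y$ on which it is regular.*

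*Proof.* The first assertion follows from normality.

By Zariski's theorem, $Y$ is resolved by repeatedly blowing up the reduced singular locus and normalizing. We check that each step preserves regularity. This is étale local, so let $R$ be a $\partial$-stable affine coordinate ring.

Let $A$ be a presentation matrix of $\Omega^1_{R/k}$. Lifting $\mathcal L_\partial$ to the presentation gives $\partial A=BA+AC$ for some matrices $B,C$ over $R$. So the Fitting ideals of $\Omega^1_{R/k}$ are $\partial$-stable. In characteristic zero their radicals are also stable. In particular, the ideal $I$ of the reduced singular locus is stable. For $f,g\in I$, the formula
$$\partial(g/f)=\partial g/f-(g/f)(\partial f/f)$$
shows that $R[I/f]$ is stable. Finally, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure [Se]. ∎

The next lemma is standard; compare [Bu].

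**Lemma 5.** *If $\partial$ is regular on a projective model $S$, then (1) is linearizable.*

*Proof.* Let $M$ be a very ample line bundle with transition functions $g_{ij}$. The cocycle $\partial g_{ij}/g_{ij}$ is a coboundary because $H^1(S,\mathcal O_S)=0$. So there is an additive operator $\nabla$ on $M$ with $\nabla(fs)=(\partial f)s+f\nabla s$.

For a basis $s_0,\dots,s_N$ of $H^0(M)$, write $\nabla s_i=\sum_jA_{ij}s_j$ with $A_{ij}\in k$. The functions $z_i=s_i/s_0$ generate $k(x,y)$ and satisfy
$$\partial z_i=\sum_jA_{ij}z_j-z_i\sum_jA_{0j}z_j .$$
This is the projectivization of the linear system $s'=As$. ∎

### 5.2. Reduction to an isotropic boundary

Let $\partial$ be regular on a model $X$ with $\mathcal O(X)=k$. Embed $X$ in a projective model $S$, and let $D$ be the union of the curves in $S\setminus X$. By Lemma 4, $\partial$ is regular off $D$.

A function with poles only on $D$ is constant. So the components of $D$ are independent in $\operatorname{Pic}S\otimes\mathbb Q$. By Riemann–Roch, no effective divisor supported on $D$ has positive square.

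Split a divisor $N$ supported on $D$ into its positive and negative parts, $N=N_+-N_-$. Then
$$N^2\le N_+^2+N_-^2\le0 .$$
So the intersection form on these divisors is negative semidefinite. If $N$ lies in its radical, then so do $N_+$ and $N_-$. By the Hodge index theorem, the radical has rank at most one.

If the radical is nonzero, it is therefore generated by an effective divisor $\Delta$ with coprime coefficients. Its support $Z$ is connected, because each connected piece of $\Delta$ lies in the radical. The other components of $D$ are orthogonal to $\Delta$, hence disjoint from $Z$. If the radical is zero, put $Z=\emptyset$.

In either case $D\setminus Z$ is negative definite. By Artin's theorem [Ar], it contracts to finitely many points of a normal algebraic space. Apply both parts of Lemma 4, and recall that a smooth proper algebraic space of dimension two is projective. We obtain a new projective model, still called $S$ and unchanged near $Z$, such that
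$$\partial\text{ is regular on }S\setminus Z,\qquad \mathcal O(S\setminus Z)=k. \tag{5}$$

If $Z=\emptyset$, then (a) holds. Assume $Z\neq\emptyset$, so that $\Delta\cdot C=0$ for every component $C$ of $Z$. As $h^0(K_S-\Delta)=0$, Riemann–Roch gives
$$1=h^0(\Delta)\ge1-\tfrac12K_S\cdot\Delta .$$
Hence $K_S\cdot\Delta\ge0$.

### 5.3. If $K_S\cdot\Delta>0$, then (a) holds

**Step 1: a log canonical model.** Blow up points of $Z$ until it has simple normal crossings, and replace $\Delta$ by its pullback. Starting from $Y=S$, we have a log canonical pair $(Y,Z)$ with
$$(K_Y+Z)\cdot\Delta=K_Y\cdot\Delta>0 .$$

Suppose a component $C$ of $Z$ has $(K_Y+Z)\cdot C\le0$. Then $C\ne Z$. Since $Z$ is connected and $\Delta\cdot C=0$, we get $C^2<0$. Contract $C$ by $\pi:Y\to Y_1$, and let $Z_1,\Delta_1$ be the images of $Z,\Delta$. Then
$$\Delta=\pi^*\Delta_1,\qquad K_Y+Z=\pi^*(K_{Y_1}+Z_1)+eC,\qquad e\ge0 .$$
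So $(Y_1,Z_1)$ is numerically log canonical. The point $\pi(C)$ lies on $Z_1$, so $Y_1$ itself is numerically log terminal there. It is therefore a quotient singularity [KM, §4.1]. The inequality $(K_{Y_1}+Z_1)\cdot\Delta_1>0$ persists.

After finitely many contractions we reach a proper log canonical pair $(Y,Z)$ with quotient singularities. It satisfies (5), and
$$(K_Y+Z)\cdot C>0,\qquad\Delta\cdot C=0\qquad\text{for every component }C\subset Z. \tag{6}$$

Étale locally at a point of $Z$, the surface $Y$ is $V/\Gamma$, where $V$ is smooth and the finite group $\Gamma$ acts freely off one point. We call $V$ a *chart*. The pulled-back pair is log canonical [KM, Proposition 5.20]. So in suitable étale coordinates, the preimage of $Z$ is $\{u=0\}$ or $\{uv=0\}$.

**Step 2: leading terms.** Let $C$ be a component of $Z$, with uniformizer $u$ and multiplicity $m_C$ in $\Delta$. Let $n_C$ be the least $n\ge0$ such that $u^n\partial$ preserves $\mathcal O_{Y,C}$ and its maximal ideal. If all $n_C$ vanish, Lemma 4 gives (a).

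Suppose instead that
$$\lambda=\max_C n_C/m_C>0 .$$
Call $C$ *maximal* if it attains this maximum. We shall derive a contradiction.

In a chart, let $\partial_0$ be the regular derivation that extends $d/dt$ and kills $u$ and $v$. In charts with one or two branches, respectively,
$$\partial=\partial_0+u^{-n}(a\,u\partial_u+b\,\partial_v),\qquad 
\partial=\partial_0+u^{-n}v^{-n'}(a\,u\partial_u+b\,v\partial_v), \tag{7}$$
with $a,b$ regular. Here $(n,m)$ and $(n',m')$ are the numbers attached to the branches $u=0$ and $v=0$. Put $\varepsilon=\lambda m'-n'\ge0$ in the second case, and $\varepsilon=0$ in the first.

Let $u=0$ lie over a maximal component $C$. The leading term of (7) is a nonzero rational section $\ell$ of $T_Y(-\log C)(nC)|_C$. It does not depend on the coordinates, because $n>0$ and two choices of $\partial_0$ differ by a regular logarithmic vector field. At the generic point of $C$ we have the exact sequence
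$$0\to\mathcal O_C\to T_Y(-\log C)|_C\to T_C\to0,$$
in which $\mathcal O_C$ is generated by the canonical section $u\partial_u$.

Choose an integer $M>0$ such that $M\lambda\Delta$ and $M(K_Y+Z)$ are Cartier. The $M$-th power of the image of $\ell$ in $T_C(nC)$ is a rational section of
$$\mathcal O_Y\big(M(\lambda\Delta-K_Y-Z)\big)\big|_C .$$
In each chart, its coefficient with respect to a local generator is $b(0,v)^Mv^{M\varepsilon}$. So it is regular on the normalization of $C$. By (6) this line bundle has negative degree, so the section vanishes. Thus
$$b(0,v)=0\quad\text{on every branch }u=0\text{ over a maximal component.} \tag{8}$$

It follows that $\ell$ lies in $\mathcal O_C(nC)$. Its $M$-th power is a nonzero section of $\mathcal O_Y(M\lambda\Delta)|_C$ with local coefficient $a(0,v)^Mv^{M\varepsilon}$. This section is again regular on the normalization of $C$. The bundle has degree zero, so the section has no zeros. Therefore $\varepsilon=0$, and $a$ is a unit along $u=0$.

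Suppose some chart at a point of $C$ has two branches. Since $\varepsilon=0$, the branch $v=0$ is also maximal. Applying (8) to that branch gives $a(u,0)=0$, although $a$ is a unit. So every chart along $C$ has one branch. As $Z$ is connected, $Z=C$.

**Step 3: a nonconstant function.** By (7) and (8), the derivation $\delta=u^{n-1}\partial$ is regular near $u=0$, and $\delta u=a$ is a unit. Let $R$ be $\mathcal O_{Y,C}$, or the local ring of a chart at a closed or generic point of $\{u=0\}$. For $j\ge1$,
$$\delta(u^jf)\equiv j\,u^{j-1}f\,\delta u\pmod{u^j}.$$
So $\delta$ induces bijections $u^jR/u^{j+1}R\to u^{j-1}R/u^jR$. Hence there is $g\in u^nR$, unique modulo $u^{2n}$, with $\delta g\equiv u^{n-1}\pmod{u^{2n-1}}$. This congruence is equivalent to
$$\partial g\equiv1\pmod{u^n},$$
and it forces $g/u^n$ to be a unit.

Changing $g$ modulo $u^{2n}$ changes $1/g$ by an element of $R$. So the class of $1/g$ in $u^{-n}R/R$ is nonzero and depends only on $\partial$. By uniqueness, these classes are $\Gamma$-invariant and agree at the generic point of $C$. They define a nonzero global section of $\mathcal O_Y(nC)/\mathcal O_Y$.

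Since $H^1(Y,\mathcal O_Y)\subset H^1(S,\mathcal O_S)=0$, this section lifts to a nonconstant function with poles only on $C$. This contradicts (5). Hence all $n_C$ vanish, and (a) holds.

### 5.4. If $K_S\cdot\Delta=0$, the boundary is anticanonical

Contract $(-1)$-curves orthogonal to $\Delta$ for as long as possible. Each is contained in $Z$ or disjoint from it, and $\Delta$ is the pullback of its image. So (5), the stated properties of $\Delta$, and $K_S\cdot\Delta=0$ all persist.

By Riemann–Roch, $h^0(K_S+\Delta)\ge1$. Choose a 2-form $\omega$ with
$$\operatorname{div}\omega=-\Delta+N,\qquad N\ge0 .$$
As $\Delta$ is nef and $N\cdot\Delta=0$, every component $C$ of $N$ is orthogonal to $\Delta$. By the Hodge index theorem, $C^2\le0$, with equality only if $C$ is numerically proportional to $\Delta$.

Suppose $K_S\cdot C<0$. By adjunction, either $C$ is a $(-1)$-curve or $C^2=0$. The first case has been excluded, and the second gives $K_S\cdot C=0$. So $K_S\cdot C\ge0$ for every component of $N$, and
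$$N^2=K_S\cdot N\ge0 .$$

By the Hodge index theorem again, $N$ is numerically equivalent to $c\Delta$ for some rational $c\ge0$. As $S$ is rational, they are $\mathbb Q$-linearly equivalent. By (5), $N=c\Delta$ as divisors. The coefficients of $\Delta$ are coprime, so $c$ is an integer. Since $S$ has no nonzero regular 2-form, $c=0$.

Thus $\operatorname{div}\omega=-\Delta$. By (5),
$$\mathcal L_\partial\omega=\kappa\omega\quad\text{for some }\kappa\in k. \tag{9}$$

Now $\Delta$ is an anticanonical divisor of canonical type. By the classification of such divisors ([Sa], [STT, §1]), there are two possibilities:

* $\Delta$ is reduced, of Kodaira type $I_n$ ($n\ge0$), $II$, $III$ or $IV$;
* $\Delta$ has one of the eight types in (F1).

### 5.5. If $\Delta$ is reduced, then (a) holds

Every singularity of $\Delta$ is a node, a cusp, a tacnode or an ordinary triple point. Each has a quasi-homogeneous normal form with rational coefficients.

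We first show that, locally on $S$, there is a regular derivation $\partial_0$ extending $d/dt$ and preserving the ideal $(f)$ of $\Delta$. Take étale coordinates $u,v$ and any regular extension $\partial_1$ of $d/dt$. Applying the chain rule to the normal form gives
$$\partial_1f\in(f,f_u,f_v)$$
in the completed local ring, hence also in the local ring. Subtracting a suitable regular vector field from $\partial_1$ gives $\partial_0$.

Consider the local 1-forms
$$\eta=\iota_{\partial-\partial_0}\,\omega\in\Omega^1(*\Delta).$$
Contraction with $\omega$ identifies the vector fields tangent to $\Delta$ with K. Saito's sheaf $\Omega^1(\log\Delta)$. So these forms define a global section $[\eta]$ of $\Omega^1(*\Delta)/\Omega^1(\log\Delta)$. By (9) and Cartan's formula,
$$d\eta=\kappa\omega-\mathcal L_{\partial_0}\omega\in\mathcal O_S\,\omega=\Omega^2(\log\Delta).$$
Thus $[\eta]$ is closed in the complex $\Omega^\bullet(*\Delta)/\Omega^\bullet(\log\Delta)$.

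This complex and this section are $k$-linear objects. We may therefore identify $k$ with $\mathbb C$ and use the analytic topology. The logarithmic comparison theorem [CNM] says that $\Omega^\bullet(\log\Delta)\to\Omega^\bullet(*\Delta)$ is a quasi-isomorphism for a locally quasi-homogeneous free divisor. Every reduced curve on a smooth surface is a free divisor. So the quotient complex is exact, and its sheaf of closed elements of degree one is isomorphic to $\mathcal O(*\Delta)/\mathcal O$.

That sheaf has no nonzero global sections. This follows from GAGA, from $h^0(j\Delta)=1$ for all $j\ge0$, and from $H^1(S,\mathcal O_S)=0$. Hence $[\eta]=0$. So $\partial-\partial_0$ is regular, $\partial$ is regular on $S$, and (a) holds.

### 5.6. The eight remaining types

By (F1), we can identify $S\setminus Z$ with $X_J(\tau,\alpha)$, where $\tau$ and the entries of $\alpha$ lie in $k$. We may take $\omega=\omega_J$ in (9).

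Choose a small disc in the $t$-plane on which all the finitely many coefficients involved are holomorphic and $\tau(t)\in B_J$. Then $\partial$ is a holomorphic vector field on the family $X_J(\tau(t),\alpha(t))$, projecting to $d/dt$. Its flow transports any compact 2-cycle $\sigma$ for a short time. By (9),
$$\frac d{dt}\int_\sigma\omega_J=\kappa\int_\sigma\omega_J .$$
By (F2), it follows that
$$\frac d{dt}\,h(\alpha(t))=\kappa\,h(\alpha(t))$$
for every affine-linear function $h$. Taking $h=1$ gives $\kappa=0$. Taking the coordinate functions then shows that $\alpha$ is constant.

The system (2) is now the pullback by $\tau$ of the Painlevé system on $E_J(\alpha)$. So it is regular on $X_J(\tau,\alpha)$. It differs from $\partial$ by a regular $k$-linear vector field, which is zero by (F3).

If $\tau$ is nonconstant, this is (b). If $\tau$ is constant, then $\partial q=\partial p=0$, so $\partial$ is regular on $\mathbb P^2$ and (a) holds. This completes the proof of Theorem 2. ∎

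## 6. Proof of Corollary 3

Discard those of the given Laurent solutions in which neither $x$ nor $y$ has a pole. For each remaining solution $\varphi_i$, put
$$R_i=\varphi_i^{-1}(L[[T]]).$$
This is a $\partial$-stable discrete valuation ring of $k(x,y)$. It contains $k$ but not $k[x,y]$.

For $f\in R_i$, the coefficient of $T^j$ in $\varphi_i(f)$ is the residue class of $\partial^jf/j!$. If the residue field of $R_i$ were $k$, the image of $\varphi_i$ would therefore lie in $k((T))$. So the residue field is transcendental over $k$.

By Zariski's theorem on divisorial valuations [KM, Lemma 2.45], finitely many blow-ups of $\mathbb P^2$ over the line at infinity make each $R_i$ the local ring of a curve $C_i$. Remove all curves at infinity other than the $C_i$, and call the resulting model $X$.

The derivation $\partial$ is regular on $\mathbb A^2$ and at the generic point of each $C_i$. By Lemma 4 it is regular on $X$. By hypothesis,
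$$\mathcal O(X)=k[x,y]\cap\bigcap_iR_i=k .$$
Theorem 2 now applies. ∎
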